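\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\eop}{\bigstar}
\newcommand{\cf}{{\rm cf}}
\newcommand{\hgt}{{\rm ht}}
\newcommand{\spn}{{\rm span}}
\newcommand{\nd}{{\rm nd}}
\newcommand{\tp}{{\rm tp}}
\newcommand{\otp}{{\rm otp}}
\newcommand{\Col}{{\rm Col}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\GG}{\mathcal G}
\newcommand{\WW}{\mathcal W}
\newcommand{\XX}{\mathcal X}
\newcommand{\cat}{{}^\frown}

\newenvironment{proof}{\noindent{\bf Proof.}}{\par\bigskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{question}[theorem]{Question}

\title{Chains and the Failure of Completeness\\ at Successors of Singular Cardinals}
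\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under GCH, first order logic with the quantifier ``there are at least $\kappa^+$ many'' has a completeness theorem whenever $\kappa$ is regular, by work of Vaught, Chang and Keisler. Jensen extended this to singular $\kappa$ using $\square_\kappa$. We prove that GCH alone does not suffice, in any cofinality and for any choice of axioms. Starting from a supercompact cardinal and an arbitrary set $A\subseteq\omega$, we obtain a model of GCH in which $A$ is many-one reducible to the set of valid sentences of $L(Q_{\omega_1+1})$. Under GCH this logic is compact for theories of size $\aleph_{\omega_1}$, so we have a compact logic of a single cardinality quantifier which is not axiomatisable. The same construction applies to $L(Q_{\omega+1})$.

From $\aleph_1$ supercompact cardinals we obtain a model of GCH with continuum many compact logics $L(Q_{\alpha+1})$ whose sets of valid sentences are pairwise incomparable. In the constructible universe all these sets coincide. The proofs use a generic system of chain decompositions of the ordinals below $\kappa^+$.
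\end{abstract}

\section{Introduction}\label{intro}
In 1957 Andrzej Mostowski \cite{Mostowski} introduced the logics $L(Q_\alpha)$, in which $Q_\alpha x$ is read as ``there are at least $\aleph_\alpha$ many $x$''. The basic question about such a logic is whether it has a completeness theorem. We call a logic {\em axiomatisable} if its valid sentences form a recursively enumerable set. The logic $L(Q_0)$ is not axiomatisable. Vaught \cite{Vaught} proved that $L(Q_1)$ is, and Keisler \cite{Keisler} found a short list of axioms for it.

Under GCH the positive results extend a long way. Chang's two-cardinal theorem \cite{Chang} shows that Keisler's axioms are complete at the successor of every regular cardinal, and Keisler \cite{Keislerorder} showed that $L(Q_\alpha)$ is axiomatisable when $\aleph_\alpha$ is singular. At the successor of a singular cardinal $\kappa$, Jensen \cite{Jensen} obtained the conclusion of Chang's theorem from GCH together with $\square_\kappa$. Schmerl's survey \cite{Schmerl} gives an account of these results. Apart from the inaccessible cardinals, they leave one case.

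\medskip

{\bf Problem.} Assume GCH and let $\aleph_\alpha$ be singular. Is $L(Q_{\alpha+1})$ axiomatisable?

\medskip

There are reasons to expect good behaviour of logic near a singular strong limit cardinal $\kappa$, since a set of size $\kappa$ is the union of a short chain of small sets. Karp's chain logic owes its completeness theorem to this fact. D\v zamonja and V\"a\"an\"anen \cite{DV} showed that chain logic shares the main properties of Shelah's logic $L^1_\kappa$, but that it is not $\kappa$-compact, and they singled out compactness as the most desirable further property of a logic at a singular cardinal. The logic in the Problem often has this property. If $\kappa=\aleph_\alpha=\kappa^{\aleph_0}$, then every finitely satisfiable $L(Q_{\alpha+1})$-theory of size $\le\kappa$ has a model (Fuhrken \cite{Fuhrken} for countable theories, Shelah \cite{Sh8} in general). Under GCH this covers every singular $\kappa$ of uncountable cofinality.

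We show that the answer to the Problem is nevertheless consistently negative, whatever the cofinality.

\begin{theorem}\label{headline}
Assume GCH, suppose that there is a supercompact cardinal, and let $A\subseteq\omega$. There is a forcing extension satisfying GCH in which $A$ is many-one reducible to the set of valid sentences of $L(Q_{\omega_1+1})$. The same is true of $L(Q_{\omega+1})$.
\end{theorem}

Together with Jensen's theorem, this shows that the axiomatisability of these two logics is independent of GCH, relative to a supercompact cardinal. Some large cardinal assumption is necessary, as $\square_\kappa$ has to fail at a singular $\kappa$. Theorem \ref{headline} follows from Theorem \ref{main}, which applies to any cofinality and which decides exactly which theories of a certain kind have models. Iterating the construction gives continuum many compact logics $L(Q_{\alpha+1})$ with pairwise incomparable sets of valid sentences (Corollary \ref{many}).

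We recall the closest earlier work. It follows from Shelah's \cite{Sh108} that under GCH the transfer from $(\aleph_1,\aleph_0)$ to $(\aleph_{\omega+1},\aleph_\omega)$ may fail. In \cite{Sh824} he found explicit {\em identities}, that is, finite patterns occurring in every colouring, which hold of a pair $(\kappa^+,\kappa)$ above a strongly compact cardinal and do not hold of $(\aleph_1,\aleph_0)$. These results show that Keisler's axioms may be incomplete, but they leave room for other axioms. Shelah \cite{Sh604} also showed that a pair $(\aleph_n,\aleph_0)$ may fail countable compactness, in a model where CH fails. The connections between identities, compactness and axiomatisability are studied by Shelah and V\"a\"an\"anen in \cite{ShVa}.

Our proof has the following outline. A colouring of $\kappa^+$ with $\kappa$ colours determines certain graphs, which we call twin graphs. A single sentence says that a given finite graph has no homomorphism into any of them. We fix a sequence $\langle\Gamma_n:n<\cf(\kappa)\rangle$ of finite graphs and add a generic chain decomposition of each ordinal below $\kappa^+$. For every $k$, these chains give a colouring whose twin graphs map into $\bigcup_{n\ge k}\Gamma_n$. In the other direction, a generic elementary embedding shows that no colouring can avoid $\Gamma_n$ for unboundedly many $n$.

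\subsection{Organisation, background and notation}
In \S\ref{sec:twin} we define twin graphs and state the main theorem. The forcing is introduced in \S\ref{sec:chains}. The two directions of the main theorem are proved in \S\ref{sec:sat} and \S\ref{sec:unsat}. The consequences for completeness are in \S\ref{sec:cons}, and \S\ref{fin} has some concluding remarks.

The sentences we use are assertions that an identity, in the sense of \cite{Sh8}, is omitted. Our chains are a version, for finite sets, of the covering matrices familiar from the combinatorics of successors of singular cardinals. The method of adding a square-like object by initial segments, and then threading it in order to lift an embedding, is the one used for example by Cummings, Foreman and Magidor \cite{CFM}. Standard facts about forcing and embeddings can be found in \cite{Cummings}.

If $\lambda=\aleph_\alpha$ we also write $L(Q^\lambda)$ for $L(Q_\alpha)$. A {\em finite graph} is nonempty and has no loops, while other graphs may have loops. We write $\Gamma\to\Delta$ if there is a homomorphism from $\Gamma$ to $\Delta$, meaning a map which preserves adjacency. In forcing, $q\le p$ means that $q$ is stronger, and {\em $\mu$-closed} refers to decreasing sequences of length $<\mu$.

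\section{Twin graphs}\label{sec:twin}
A {\em triple} is a three-element subset $\tau=\{u<v<w\}$ of a linear order. Its {\em span} is the interval $\spn(\tau)=[v,w]$.

\begin{definition}\label{triangle}
Let $X$ and $Y$ be sets of triples. A {\em triangle between $X$ and $Y$} consists of $\rho_k\in X$ and $\tau_k\in Y$, for $k<3$, such that:
\begin{itemize}
\item the sets $\{\min\rho_k,\min\tau_k\}$ are the three two-element subsets of some three-element set,
\item $\spn(\rho_k)\cap\spn(\tau_k)\ne\emptyset$ for each $k$,
\item the three intervals $\spn(\rho_k)\cup\spn(\tau_k)$ are pairwise disjoint.
\end{itemize}
The {\em reach} of the triangle is the least interval containing the maxima of its triples. The triangle is {\em guarded} if each of $X$ and $Y$ contains a triple whose maximum is below the reach, and a triple whose maximum is above the reach.
\end{definition}

Let $\kappa$ be infinite and $\lambda=\kappa^+$. A {\em colouring} is a pair of functions $c:[\lambda]^3\times\lambda\to\kappa$ and $d:\lambda\times\lambda\to\kappa$.

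\begin{definition}\label{twin}
Given a colouring $(c,d)$, an ordinal $\alpha<\lambda$ and $z=(x,y)\in\kappa\times\kappa$, let
\[
N_\alpha(z)=\{\tau\in[\alpha]^3:\ (\exists\beta>\alpha)\ c(\tau,\beta)=x\ \wedge\ d(\alpha,\beta)=y\}.
\]
The {\em twin graph at $\alpha$} has as its vertices those $z$ for which $N_\alpha(z)\neq\emptyset$. Two vertices $z,z'$, possibly equal, are adjacent if there is a guarded triangle between $N_\alpha(z)$ and $N_\alpha(z')$. The colouring {\em omits} a finite graph $\Gamma$ if there is no $\alpha$ such that $\Gamma$ has a homomorphism into the twin graph at $\alpha$.
\end{definition}

Consider the vocabulary with a binary relation $<$, a unary relation $P$, binary functions $f,d$ and a four-place function $c$. Let $\varphi_0$ be the conjunction of $Qx\,(x=x)$, $\neg Qx\,P(x)$, and a first order sentence saying that $<$ is a linear order, that $c$ and $d$ take values in $P$, and that for every $y$ the map $x\mapsto f(x,y)$ is an injection of the predecessors of $y$ into $P$. Definition \ref{twin} makes sense in any such structure, with triples listed in increasing order. For a finite graph $\Gamma$, let $\varphi_\Gamma$ be the first order sentence saying that $(c,d)$ omits $\Gamma$. It is obtained effectively from $\Gamma$. For a set $\GG$ of finite graphs let
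\[
T(\GG)=\{\varphi_0\}\cup\{\varphi_\Gamma:\Gamma\in\GG\}.
\]

\begin{observation}\label{translate}
$T(\GG)$ has a model in $L(Q^\lambda)$ iff there is a colouring which omits every member of $\GG$.
\end{observation}

\begin{proof}
A colouring gives a model with universe $\lambda$ and $P=\kappa$. Conversely, a model of $\varphi_0$ has size $\lambda$, while $P$ has size $\kappa$ and every element has at most $\kappa$ predecessors. Restrict $c$ and $d$ to a subset of order type $\lambda$, and identify $P$ with $\kappa$. The twin graphs of the resulting colouring are subgraphs of the twin graphs of the model.
$\eop_{\ref{translate}}$
\end{proof}

\begin{theorem}[Main Theorem]\label{main}
Assume GCH. Suppose that $\nu=\cf(\kappa)<\mu<\theta<\kappa$, where $\mu$ is regular and $\theta$ is supercompact. Let $\langle\Gamma_n:n<\nu\rangle$ be a sequence of finite graphs. There is a forcing of size $\kappa^+$ with the following properties.

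{\noindent (1)} It is $(\eta+1)$-strategically closed for all $\eta<\mu$, it preserves GCH, and the only cardinals it collapses are those strictly between $\mu$ and $\theta$. It makes $\theta=\mu^+$.

{\noindent (2)} In the extension, for every set $\GG$ of finite connected graphs, $T(\GG)$ has a model in $L(Q^{\kappa^+})$ if and only if the set
\[
I(\GG)=\{n<\nu:\ (\exists\Gamma\in\GG)\ \Gamma\to\Gamma_n\}
\]
is bounded in $\nu$.
\end{theorem}

To prove the theorem we need a way to represent a finite graph which survives the passage to a homogeneous set. The following lemma provides it. Its proof uses the shift graph of Erd\H os and Hajnal.

\begin{lemma}\label{roles}
For every finite graph $\Gamma$ there are a positive integer $r(\Gamma)$ and functions $x_g$, for $g\in\Gamma$, defined on sets of ordinals of size $r(\Gamma)$, with the following properties. Call $E_0,E_1,E_2$ a {\em $(g,h)$-cycle} if the sets $\{x_g(E_k),x_h(E_k)\}$ are the three two-element subsets of a three-element set. Then:

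{\noindent (1)} if there is a $(g,h)$-cycle, then $g$ and $h$ are adjacent,

{\noindent (2)} if $g$ and $h$ are adjacent, then for every infinite set $H$ of ordinals there is a $(g,h)$-cycle consisting of subsets of $H$.
\end{lemma}

\begin{proof}
Let $v$ be the number of vertices of $\Gamma$. We choose $r(\Gamma)$ so that a set $E$ of this size is cut into consecutive segments of length $2v$: one for each pair of distinct non-adjacent vertices, and one spare segment. In each segment we give every vertex two consecutive elements. In the spare segment these pairs are disjoint. In the segment for $\{g,h\}$, one of $g,h$ receives the elements in positions $0,1$, the other those in positions $1,2$, and the remaining vertices receive positions $\{3,4\},\{5,6\},\ldots$. The positions do not depend on $E$. Let $x_g(E)$ be the sequence of pairs received by $g$.

(1) There is clearly no $(g,g)$-cycle. Suppose that $g\neq h$ are not adjacent and that there is a $(g,h)$-cycle. Looking at the segment for $\{g,h\}$, we find three increasing pairs of ordinals any two of which have the form $(a,b),(b,b')$. If $(a,b)$ is the one with the least first entry, then the other two both begin with $b$, a contradiction.

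(2) In each segment, one of the pairs of $g$ and $h$ lies entirely below the other. For each segment in turn choose three pairs in $H$, each entirely below the next, and reserve $2v$ further elements of $H$ before the first, between any two consecutive ones, and after the last. Give these pairs to $y_0,y_1,y_2$ in increasing order if the pair of $g$ precedes that of $h$ in this segment, and in decreasing order otherwise. For $k<l<3$ we can now use the reserved elements to form $E\subseteq H$ with $x_g(E)=y_k$ and $x_h(E)=y_l$.
$\eop_{\ref{roles}}$
\end{proof}

\section{Chains and the forcing}\label{sec:chains}

\begin{convention}\label{conv}
Until the end of \S\ref{sec:unsat} we assume the hypotheses of Theorem \ref{main} and let $\lambda=\kappa^+$. The letters $m,n$ denote ordinals below $\nu$, and ``for all large $m$'' means for a final segment of $\nu$. We take the graphs $\Gamma_n$ to be pairwise disjoint. We let $\Omega_m$ be the graph $\bigcup_{n\ge m}\Gamma_n$, and $\Omega=\Omega_0$.

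Let $H_0\subseteq\Col(\mu,{<}\theta)$ be generic. We work in $V_1=V[H_0]$, where GCH holds and $\theta=\mu^+$. By the Erd\H os--Rado theorem we can fix an increasing sequence $\langle\kappa_n:n<\nu\rangle$ of cardinals, cofinal in $\kappa$, such that
\begin{equation}\label{ER}
\kappa_n>\chi_n\quad\mbox{and}\quad\kappa_n\to(\omega)^{r(\Gamma_n)}_{\chi_n},\qquad\mbox{where }\chi_n=2^{\mu+\sup_{m<n}\kappa_m}.
\end{equation}
\end{convention}

\subsection{Admissible chains}

\begin{definition}\label{chain}
A {\em chain on} $\alpha<\lambda$ is a function $e:[\alpha]^{<\omega}\to\nu$ such that $s\subseteq s'$ implies $e(s)\le e(s')$, and such that for every $m$ at most $\kappa_m$ sets have value $\le m$. We write $D_m(e)=\{\xi<\alpha:e(\{\xi\})\le m\}$.
\end{definition}

\begin{definition}\label{perp}
For sets $X,Y$ of triples of ordinals, $X\perp Y$ means that there is a finite set of ordinals which meets the reach of every triangle between $X$ and $Y$.
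\end{definition}

A {\em star} is a set of the form $\{\tau\in[\alpha]^3:\min\tau=u\}$. The three edges of a triangle have no common vertex, so if $X$ is a star then $X\perp Y$ for all $Y$.

\begin{definition}\label{forcing}
A condition in $\PP$ is a sequence $p=\langle(e^\alpha,\WW^\alpha):\alpha\le\gamma\rangle$, where $\gamma=\hgt(p)<\lambda$, such that:
\begin{enumerate}
\item $\WW^\alpha=\langle\WW^\alpha_m:m<\nu\rangle$, where $\WW^\alpha_m$ is a set of at most $\kappa_m$ pairs $(X,g)$ with $X\subseteq[\alpha]^3$ and $g\in\Omega_m$. We call $X$ a {\em piece} of $\WW^\alpha_m$, with {\em role} $g$.
\item If $(X,g)$ and $(Y,h)$ occur anywhere in $p$, and $g,h$ are not adjacent in $\Omega$, then $X\perp Y$.
\item Each $e^\alpha$ is an admissible chain on $\alpha$.
\end{enumerate}
Here a chain $e$ on $\alpha\le\gamma$ is {\em admissible} for $p$ if for every $\xi\le\alpha$ there is a finite set $B\subseteq\xi+1$ such that for all large $m$,
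\begin{equation}\label{adm}
\mbox{every }\tau\in[\xi]^3\mbox{ with }e(\tau)\le m\mbox{ lies in a piece of }\bigcup_{\eta\in B}\WW^\eta_m .
\end{equation}
The order on $\PP$ is end extension.

Let $\QQ$ be the set of pairs $(p,e)$ such that $p\in\PP$ and $e$ is a chain on $\hgt(p)$ admissible for $p$, ordered by extension in both coordinates.
\end{definition}

The forcing for Theorem \ref{main} will be $\Col(\mu,{<}\theta)*\dot\PP$, and $\QQ$ is only an auxiliary forcing. Note that the admissibility of a chain on $\alpha$ depends only on $p\restriction(\alpha+1)$, and is inherited by the restrictions of the chain to smaller ordinals. Both $\PP$ and $\QQ$ are subsets of $H(\lambda)$, so they have size at most $\lambda$.

If $e$ is a chain on an ordinal $\le\delta$, the {\em $m$-stars of $e$ in $\delta$} are the stars $\{\tau\in[\delta]^3:\min\tau=u\}$ for $u\in D_m(e)$, each taken with a fixed vertex of $\Gamma_m$ as its role. There are at most $\kappa_m$ of them, and they cover all triples $\tau$ with $e(\tau)\le m$.

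\begin{lemma}\label{basic}
{\noindent (1)} Suppose that $e$ is a chain on $\alpha$ admissible for $p$, that $\alpha\le\beta\le\hgt(p)$, and $n<\nu$. Then $e$ extends to an admissible chain on $\beta$ all of whose new values are $>n$. We call this {\em padding $e$ above $n$}.

{\noindent (2)} Every $p\in\PP$ has an extension of height $\hgt(p)+1$.

{\noindent (3)} Let $\langle(p_i,a_i):i<i^*\rangle$ be strictly decreasing in $\QQ$, where $i^*<\lambda$ is a limit ordinal. Let $\delta=\sup_i\hgt(p_i)$ and suppose that $a=\bigcup_i a_i$ is a chain. Extend $\bigcup_ip_i$ to $p$ by letting $e^\delta=a$ and letting $\WW^\delta_m$ consist of the $m$-stars of $a$ in $\delta$. Then $(p,a)\in\QQ$.
\end{lemma}

\begin{proof}
(1) Give a finite $s\subseteq\beta$ with $s\not\subseteq\alpha$ the value $\max\{n+1,e(s\cap\alpha),e^\beta(s)\}$. The resulting function is monotone, and a set of value $\le m$ has value $\le m$ under either $e$ or $e^\beta$. So we have a chain. To verify (\ref{adm}) at $\xi\le\beta$, take the union of the finite set which works for $e$ at $\min\{\xi,\alpha\}$ and the one which works for $e^\beta$ at $\xi$.

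(2) With $\gamma=\hgt(p)$, let $e^{\gamma+1}(s)=e^\gamma(s\setminus\{\gamma\})$, and let $\WW^{\gamma+1}_m$ consist of the $m$-stars of this chain.

(3) The chain $a$ satisfies (\ref{adm}) at $\xi<\delta$ because the $a_i$ do, and at $\delta$ because of the stars. Stars never violate clause 2 of Definition \ref{forcing}.
$\eop_{\ref{basic}}$
\end{proof}

\begin{lemma}\label{closure}
{\noindent (1)} $\QQ$ is $\mu$-closed and separative, and $(p,e)\mapsto p$ is a projection of $\QQ$ onto $\PP$.

{\noindent (2)} $\PP$ is $(\kappa_n+1)$-strategically closed for every $n$. It adds no $\kappa$-sequences of ordinals, and it preserves cardinals and GCH.

{\noindent (3)} For every $\alpha<\lambda$, the conditions of height $\ge\alpha$ are dense in $\PP$ and in $\QQ$.
\end{lemma}

\begin{proof}
(1) An increasing union of fewer than $\mu$ chains is a chain, so Lemma \ref{basic}(3) gives the closure. Padding shows that we have a projection. Padding above different ordinals $n$ gives every member of $\QQ$ two different extensions of the next height, and $\QQ$ is a tree, so it is separative.

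(2) The good player always increases the height, and together with each of her moves she chooses an admissible chain on its height. She obtains each such chain by padding the previous one above $n$, and at limits she uses Lemma \ref{basic}(3). The union of her chains is a chain: the sets of value $\le n$ all come from the first chain, and for $m>n$ the sets of value $\le m$ form a union of at most $\kappa_n$ families of size $\le\kappa_m$.

It follows that the intersection of fewer than $\kappa$ dense open sets is dense. Since $\kappa$ is singular, the same is true of $\kappa$ many. The rest follows from $|\PP|\le\lambda$.

(3) For $\PP$ use induction on $\alpha$, applying Lemma \ref{basic}(2) at successors and distributivity at limits. For $\QQ$ use padding.
$\eop_{\ref{closure}}$
\end{proof}

\subsection{The use of the supercompact cardinal}
We use the following absorption property of the Levy collapse, see \cite[\S14]{Cummings}. If $\mu\le\theta<\theta'$, where $\theta'$ is inaccessible, and $\mathbb A$ is a separative $\mu$-closed forcing of size $<\theta'$, then $\mathbb A\times\Col(\mu,[\theta,\theta'))$ is forcing equivalent to $\Col(\mu,[\theta,\theta'))$.

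\begin{lemma}\label{cover}
Let $\dot c$ be a $\PP$-name for a function from $[\lambda]^3\times\lambda$ to $\kappa$. There are a $\QQ$-name $\dot\RR$ for a $\mu$-closed forcing and a $\QQ*\dot\RR$-name $\dot L$ for a function from $[\lambda]^{\le3}$ to $\nu$ such that the following is forced.

{\noindent (a)} If $|s|<3$, then $L(s\cup\{\xi\})=L(s)$ for unboundedly many $\xi<\lambda$.

{\noindent (b)} If $\alpha<\lambda$, and $S\subseteq[\alpha]^3$ is a set in $V_1$ of size $\le\nu$ on which $L$ has the constant value $m$, then there is $\beta>\alpha$ such that $c(\tau,\beta)<\kappa_m$ for all $\tau\in S$.
\end{lemma}

\begin{proof}
In $V$, let $j:V\to M$ have critical point $\theta$, with $j(\theta)>\lambda$ and ${}^\lambda M\subseteq M$. Then $M[H_0]$ is closed under $\lambda$-sequences in $V_1$, so it contains $\QQ$. Let $\mathbb C=\Col(\mu,[\theta,j(\theta)))$ and let $K_0\times K_1$ be $\QQ\times\mathbb C$-generic over $V_1$. By absorption, $M_1=M[H_0][K_0][K_1]$ is a $\mathbb C$-generic extension of $M[H_0]$, so $j$ lifts to $j:V_1\to M_1$. The model $M_1$ is closed under sequences of length $<\mu$ in $V_1[K_0][K_1]$, so $j(\QQ)$ is $\mu$-closed in the latter model.

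Since $j''\lambda\in M$ and $|\QQ|\le\lambda$, the set $j''K_0$ belongs to $M_1$. It is a decreasing sequence in $j(\QQ)$ of length $\lambda$. As $\lambda<j(\theta)\le j(\kappa_0)$, the union of its second coordinates is a chain in the sense of $M_1$. By Lemma \ref{basic}(3) in $M_1$, it has a lower bound $q^*$. Let $\RR$ be $\mathbb C$ followed by $j(\QQ)$ below $q^*$. This is $\mu$-closed in $V_1[K_0]$, and after forcing with it $j$ lifts to an elementary embedding with domain $V_1[K_0]$.

Let $\delta=\sup j''\lambda<j(\lambda)$. As $\nu<\theta$, we have $j(\kappa)=\sup_{m<\nu}j(\kappa_m)$. For $\tau\in[\lambda]^3$ let $L(\tau)$ be the least $m$ such that $j(c)(j(\tau),\delta)<j(\kappa_m)$. In the situation of (b) we have $j(S)=j''S$, so $\delta$ witnesses the $j$-image of the conclusion. Hence (b) holds by elementarity.

The forcing $\QQ*\dot\RR$ adds no $\nu$-sequences, so the ordinal $\lambda$ still has cofinality $>\nu$. Therefore we can define $L(s)$, successively for $|s|=2,1,0$, as the least value taken by $L(s\cup\{\xi\})$ for unboundedly many $\xi$. This gives (a).
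$\eop_{\ref{cover}}$
\end{proof}

\section{Satisfiable theories}\label{sec:sat}
Let $G\subseteq\PP$ be generic over $V_1$, and let $\langle(e^\alpha,\WW^\alpha):\alpha<\lambda\rangle$ be its union.

\begin{theorem}\label{sat}
In $V_1[G]$, for every $k<\nu$ there is a colouring each of whose twin graphs has a homomorphism into $\Omega_k$.
\end{theorem}

\begin{proof}
For $\alpha<\lambda$ and $m<\nu$ let
\[
\XX^\alpha_m=\bigcup\{\WW^\eta_n:\ \eta\in D_m(e^{\alpha+1}),\ k\le n\le m\}.
\]
These sets increase with $m$, they have size $\le\kappa_m$, and all the roles in them are in $\Omega_k$. For any two members of $\XX^\alpha_m$ with non-adjacent roles choose a finite set as in Definition \ref{perp}. Let $F^\alpha_m$ be the union of these finite sets, so $|F^\alpha_m|\le\kappa_m$. Enumerate $\XX^\alpha_m$ in order type $\le\kappa_m$. If $\tau\in[\alpha]^3$ lies in a piece of $\XX^\alpha_m$, let
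\[
h^\alpha_m(\tau)=\bigl(\mbox{the least index of such a piece},\ \otp(F^\alpha_m\cap\max\tau)\bigr)\in\kappa_m\times\kappa_m^+ .
\]
Otherwise let $h^\alpha_m(\tau)=\emptyset$.

For $\beta<\lambda$, let $\tp_m(\beta)$ be the isomorphism type of the well-ordered set $D_m(e^\beta)$ equipped with the functions $\xi\mapsto e^\beta(\{\xi\})$ and $(\tau,\alpha)\mapsto h^\alpha_m(\tau)$, where isomorphisms are required to preserve the values of these functions. There are at most $2^{\kappa_m}<\kappa$ such types.

For $\alpha<\beta$, the admissibility of $e^\beta$ at $\alpha$ allows us to choose $n(\alpha,\beta)\ge\max\{k,e^\beta(\{\alpha\})\}$ so that for all $m\ge n(\alpha,\beta)$,
\begin{equation}\label{inpiece}
\mbox{every }\tau\in[\alpha]^3\mbox{ with }e^\beta(\tau)\le m\mbox{ lies in a piece of }\XX^\alpha_m .
\end{equation}
For $\tau\in[\beta]^3$ and $\alpha<\beta$, put $m=e^\beta(\tau)$ and $n=n(\alpha,\beta)$, and define
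\begin{align*}
c(\tau,\beta)&=\bigl(m,\ \tp_m(\beta),\ \mbox{the positions of the elements of $\tau$ in }D_m(e^\beta)\bigr),\\
d(\alpha,\beta)&=\bigl(n,\ \tp_n(\beta),\ \mbox{the position of $\alpha$ in }D_n(e^\beta)\bigr).
\end{align*}
The other values of $c$ and $d$ are irrelevant. There are $\kappa$ possible colours, and we identify them with the ordinals below $\kappa$.

Fix $\alpha$ and a vertex $z$ of the twin graph at $\alpha$. Let $m(z)$ be the larger of the first entries of the two colours in $z$. Suppose that $\beta$ witnesses $\tau\in N_\alpha(z)$. One of the two colours contains $\tp_{m(z)}(\beta)$. This type tells us which positions of $D_{m(z)}(e^\beta)$ belong to $D_m(e^\beta)$, for each $m\le m(z)$. So $z$ determines the positions of $\tau$ and $\alpha$ in $D_{m(z)}(e^\beta)$, and hence it determines $h^\alpha_{m(z)}(\tau)$. This value is not $\emptyset$, by (\ref{inpiece}). We conclude that:
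\begin{itemize}
\item there is $(X_z,g_z)\in\XX^\alpha_{m(z)}$ with $N_\alpha(z)\subseteq X_z$, and
\item $\otp(F^\alpha_{m(z)}\cap\max\tau)$ is the same for all $\tau\in N_\alpha(z)$.
\end{itemize}

We claim that $z\mapsto g_z$ is a homomorphism. Take a guarded triangle between $N_\alpha(z)$ and $N_\alpha(z')$, where by symmetry $m(z)\ge m(z')$. Its reach lies strictly between the maxima of two members of $N_\alpha(z)$, so by the second item it is disjoint from $F^\alpha_{m(z)}$. But it is a triangle between $X_z$ and $X_{z'}$, and both $(X_z,g_z)$ and $(X_{z'},g_{z'})$ belong to $\XX^\alpha_{m(z)}$. By the choice of $F^\alpha_{m(z)}$, the roles $g_z$ and $g_{z'}$ are adjacent.
$\eop_{\ref{sat}}$
\end{proof}

\section{Unsatisfiable theories}\label{sec:unsat}
In this section we prove the following counterpart of Theorem \ref{sat}.

\begin{theorem}\label{unsat}
In $V_1[G]$, for every colouring and every unbounded $I\subseteq\nu$ there is $n\in I$ such that the colouring does not omit $\Gamma_n$.
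\end{theorem}

We shall build a decreasing sequence of conditions in $\PP$ together with a tree of chains, and choose the lower bound so that the union along every branch is admissible. At successor steps we have to meet dense sets, so we cannot control which pieces are added there. For this reason, at every limit step we put into the condition the part of our own pieces constructed so far. Clause 2 of Definition \ref{forcing} then obliges all later pieces to respect that part.

\subsection{The tree}
We define a tree $\Sigma$ of sequences of length $<\nu$. A sequence of limit length is in $\Sigma$ iff all its proper initial segments are. The nodes of length $3\cdot n$ (ordinal product) are the {\em roots of round $n$}. If $s$ is such a root, $E\in[\kappa_n]^{r(\Gamma_n)}$ and $g\in\Gamma_n$, and $x_g$ is the function given by Lemma \ref{roles} for $\Gamma_n$, then $\Sigma$ contains:
\begin{itemize}
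\item the {\em vertex node} $s\cat\langle x_g(E)\rangle$,
\item the {\em lower node} $s\cat\langle x_g(E),(E,g)\rangle$,
\item the {\em upper node} $t_s(E,g)=s\cat\langle x_g(E),(E,g),0\rangle$.
\end{itemize}
As $E$ and $g$ vary, these nodes form the {\em block} of $s$. We say that they {\em belong to round $n$}. The upper nodes are the roots of round $n+1$. For a fixed $E$, the lower and upper nodes obtained from all $g\in\Gamma_n$ form the {\em cell} of $E$ in this block. The lower and upper nodes displayed above have {\em role} $g$, and we give the vertex nodes some fixed role in $\Gamma_n$. There are at most $\chi_n$ nodes of length $\le3\cdot n$, and $\kappa_n$ nodes belong to round $n$. A {\em branch} always has length $\nu$.

We well-order the nodes of successor length as follows. The rounds come in increasing order, and within a round the blocks come one after another. Within a block the vertex nodes come first. They are followed by the cells, one after another, with the cell of $E$ before that of $E'$ whenever $\max E<\max E'$. Within a cell all lower nodes precede all upper nodes. The order type is $\kappa$. Let $\langle t_i:i<\kappa\rangle$ be the increasing enumeration, and let $i_n$ be the index at which round $n$ begins.

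\subsection{Labelled pieces}
The construction will produce an increasing continuous sequence $\langle\delta_i:i\le\kappa\rangle$ of ordinals and, for each $t=t_i$, a chain $e_t$ on $\delta_{i+1}$. We first describe the pieces obtained from such data.

For $t=t_i$ let $J_t=[\delta_i,\delta_{i+1})$, and write $\nd(\xi)=t$ if $\xi\in J_t$. We say that $\xi$ lies in a round, block or cell if $\nd(\xi)$ does. In this way rounds, blocks and cells become intervals of ordinals. When $e_t$ is chosen, choose also a function $\iota_t$ on $J_t$ which, for every $m$, maps $\{\xi\in J_t:e_t(\{\xi\})=m\}$ injectively into $\kappa_m$. The {\em label} of $\xi\in J_t$ is
\[
\bigl(\mbox{the length of }t,\ \mbox{the role of }t,\ e_t(\{\xi\}),\ \iota_t(\xi)\bigr).
\]
Distinct members of $J_t$ have distinct labels. An {\em $m$-label} is a possible label whose first entry is $>3\cdot m$ and whose third entry is $\le m$. There are at most $\kappa_m$ of these, and their roles are in $\Omega_m$.

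For labels $\ell_0,\ell_1,\ell_2$, the {\em labelled piece} $X(\ell_0,\ell_1,\ell_2)$ is the set of triples $\{u<v<w\}$ such that $u,v,w$ have labels $\ell_0,\ell_1,\ell_2$ respectively and $\nd(u)\subseteq\nd(v)\subseteq\nd(w)$. Its {\em role} is the role in $\ell_2$. A labelled piece has at most one triple with maximum in any given $J_t$, and at most one with maximum in any given cell. Its intersection with $[\delta_i]^3$ depends only on the first $i$ steps of the construction. The next lemma applies as soon as these steps have been carried out.

\begin{lemma}\label{sparse}
Let $X,Y$ be labelled pieces with roles $g,h$. If there is a triangle between $X\cap[\delta_i]^3$ and $Y\cap[\delta_i]^3$, then $g$ and $h$ are adjacent in $\Omega$.
\end{lemma}

\begin{proof}
Let $\rho_k\in X$ and $\tau_k\in Y$ form the triangle, and let $U_k=\spn(\rho_k)\cup\spn(\tau_k)$. A cycle of length three is not bipartite, so some ordinal is both the minimum of some $\rho_k$ and the minimum of some $\tau_l$. Hence $X$ and $Y$ have the same first label. It follows that the three minima have three distinct nodes, all of the same length $\zeta$.

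Say $U_0$ is below $U_1$. Every endpoint of the two spans in $U_0$ is below every endpoint of the two spans in $U_1$, and a label determines a round. So the second and third labels of $X$ and of $Y$ all determine the same round $n$. The endpoints of a span have comparable nodes, so each span lies in one block of round $n$. Hence $U_k$ lies in one block. The nodes of $\min\rho_k$ and $\min\tau_k$ are distinct initial segments, of length $\zeta$, of nodes of this block. Therefore $\zeta>3\cdot n$ and both nodes belong to the block. Any two of the sets $\{\min\rho_k,\min\tau_k\}$ intersect, so the block is the same for all $k$. Let $s$ be its root.

Suppose that one of the spans starts at a vertex node and ends in a cell. Then so do all three spans from the same piece, and they all contain the first ordinal of the first cell of the block. This contradicts the disjointness of the $U_k$. So every span, and hence every $U_k$, lies either within $J_t$ for a single vertex node $t$, or within a single cell. In the first case $\min\rho_k$ and $\min\tau_k$ would both have node $t$, which is impossible. Thus $U_k$ lies in the cell of some $E_k$. The sets $E_k$ are distinct, since $X$ has at most one triple with maximum in a given cell.

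If $\zeta>3\cdot n+1$, then $\min\rho_k$ and $\min\tau_k$ lie in the cell of $E_k$, so the sets $\{\min\rho_k,\min\tau_k\}$ are pairwise disjoint, a contradiction. Hence $\zeta=3\cdot n+1$, and the nodes of $\min\rho_k$ and $\min\tau_k$ are $s\cat\langle x_g(E_k)\rangle$ and $s\cat\langle x_h(E_k)\rangle$. So $E_0,E_1,E_2$ is a $(g,h)$-cycle for $\Gamma_n$, and Lemma \ref{roles}(1) applies.
$\eop_{\ref{sparse}}$
\end{proof}

\subsection{The construction}
Suppose that ordinals $\xi_t$ are assigned to the nodes of successor length. For a node $t$ of round $n$ we then write
\[
\tau(t)=\{\xi_{t'}:\ t'\subseteq t\mbox{ and $t'$ belongs to round }n\}.
\]

\begin{lemma}\label{fan}
Let $c:[\lambda]^3\times\lambda\to\kappa$ be in $V_1[G]$. There are $m^*<\nu$, $\alpha<\lambda$ and a strictly increasing sequence $\langle\xi_{t_i}:i<\kappa\rangle$ in $\alpha$ with the following property: for every branch $b$ of $\Sigma$ there is $\beta_b>\alpha$ such that $c(\tau(t),\beta_b)<\kappa_{m^*}$ for all upper nodes $t$ on $b$.
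\end{lemma}

\begin{proof}
Work in $V_1$. Given a name $\dot c$ and $p\in\PP$, we find an extension of $p$ which forces the conclusion. Take $\dot\RR$ and $\dot L$ from Lemma \ref{cover}, and choose a condition $(p_0,e_\emptyset,\dot r_\emptyset)$ in $\QQ*\dot\RR$, with $p_0\le p$, which forces $\dot L(\emptyset)=m^*$ for some $m^*$.

We build a strictly decreasing sequence $\langle(p_i,a_i):i\le\kappa\rangle$ in $\QQ$, where $a_0=e_\emptyset$, and we let $\delta_i=\hgt(p_i)$. The chains $a_i$ serve only to get us through the limit steps. We also attach a chain $e_t$ and a name $\dot r_t$ to every node $t$. For $t=t_i$ they will form a condition $q_t=(p_{i+1},e_t,\dot r_t)$, and for a root $t$ of a limit round $n$ they will form a condition $q_t=(p_{i_n},e_t,\dot r_t)$. Let $q_\emptyset=(p_0,e_\emptyset,\dot r_\emptyset)$. The conditions $q_t$ will decrease along $\Sigma$.

\smallskip

{\em Successor steps.} Let $t=t_i$ belong to round $n$, and let $t^-$ be its immediate predecessor in $\Sigma$. Pad $e_{t^-}$ above $n$ to a chain $e$ on $\delta_i$. Let $u=\emptyset$ if $t$ is a vertex node, and $u=\tau(t^-)$ otherwise. By induction, $(p_i,e,\dot r_{t^-})\le q_{t^-}$ forces $\dot L(u)=m^*$. By Lemma \ref{cover}(a) and Lemma \ref{closure}(3), there are an extension $q_t=(p_{i+1},e_t,\dot r_t)$ of this condition and an ordinal $\xi_t\in J_t=[\delta_i,\delta_{i+1})$ such that
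\[
q_t\Vdash\dot L(\tau(t))=m^*.
\]
Obtain $a_{i+1}$ by padding $a_i$ above $n$ to a chain on $\delta_{i+1}$.

\smallskip

{\em Limit steps.} Let $i\le\kappa$ be a limit ordinal, $\delta=\delta_i=\sup_{k<i}\delta_k$ and $a_i=\bigcup_{k<i}a_k$. A set with $a_i$-value $\le m$ comes from $a_0$ or from a step in a round $n<m$. There are at most $\kappa_m$ such steps, so $a_i$ is a chain. Define $p_i$ by extending $\bigcup_{k<i}p_k$ with $e^\delta=a_i$, and letting $\WW^\delta_m$ consist of:
\begin{itemize}
\item[(i)] the $m$-stars of $a_i$ in $\delta$,
\item[(ii)] the $m$-stars of $e_s$ in $\delta$, for all roots $s$ of rounds $n\le m$ with $i_n\le i$,
\item[(iii)] the sets $X\cap[\delta]^3$, with the role of $X$, for all labelled pieces $X$ given by three $m$-labels.
\end{itemize}
In (ii), if $i=i_n$ for a limit $n$ and $s$ is a root of round $n$, we first define $e_s=\bigcup_{t\subsetneq s}e_t$. This is a chain on $\delta$, being an increasing union of fewer than $\mu$ chains.

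Clauses 1 and 3 of Definition \ref{forcing} hold for $p_i$. We verify clause 2. Stars cause no difficulty, and two pieces from (iii) are dealt with by Lemma \ref{sparse}. It remains to consider a piece $X$ from (iii), with role $g$, and a pair $(Y,h)$ occurring in $\WW^\eta$ for some $\eta<\delta$, where $g$ and $h$ are not adjacent. There are three cases.

If $\eta\le\delta_0$, then the maxima in $Y$ are $<\delta_0$ and those in $X$ are $\ge\delta_0$. So $\{\delta_0\}$ witnesses $X\perp Y$.

If $\eta=\delta_k$ for a limit ordinal $k$, then $Y$ is a star or a subset of a labelled piece with role $h$. So there is no triangle between $X$ and $Y$, by Lemma \ref{sparse}.

Otherwise $\delta_k<\eta\le\delta_{k+1}$ for some $k<i$. Let $l$ be the largest non-successor ordinal $\le k$, and let $X'=X\cap[\delta_l]^3$. If $l=0$ then $X'$ is empty. If $l>0$ then both $(X',g)$ and $(Y,h)$ occur in the condition $p_{k+1}$. In either case there is a finite set $F'$ witnessing $X'\perp Y$. Let
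\[
F=F'\cup\{\eta\}\cup\{\max\tau:\ \tau\in X,\ \delta_l\le\max\tau<\eta\}.
\]
This set is finite, since $[\delta_l,\eta)$ meets only finitely many of the intervals $J_t$. Consider a triangle between $X$ and $Y$. If it uses a triple of $X$ with maximum $\ge\eta$, then its reach contains $\eta$, because $Y\subseteq[\eta]^3$. If it uses a triple of $X$ with maximum in $[\delta_l,\eta)$, then its reach contains this maximum. In the remaining case it is a triangle between $X'$ and $Y$, and its reach meets $F'$. So $X\perp Y$.

Thus $(p_i,a_i)\in\QQ$. If $i=i_n$ for a limit $n$ and $s$ is a root of round $n$, then $e_s$ is admissible for $p_i$: below $\delta$ this is inherited, and at $\delta$ it follows from (ii) for $m\ge n$. The condition $(p_i,e_s)$ forces that $\langle\dot r_t:t\subsetneq s\rangle$ is decreasing, and we let $\dot r_s$ name a lower bound. This completes the construction.

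\smallskip

Let $\alpha=\delta_\kappa<\lambda$ and let $b$ be a branch. Then $e_b=\bigcup_{t\subseteq b}e_t$ is a chain on $\alpha$. We claim that it is admissible for $p_\kappa$. Only (\ref{adm}) at $\alpha$ needs to be checked, and we show that $B=\{\alpha\}$ works. Suppose that $e_b(\tau)\le m$, and let $s$ be the root of round $m$ on $b$. If $\min\tau\in D_m(e_s)$, then $\tau$ lies in a star from (ii). Otherwise no element of $\tau$ is in the ordinal on which $e_s$ is a chain. All padding along $b$ after $s$ took place in rounds $\ge m$, and so it assigned only values $>m$. Hence every element of $\tau$ lies in $J_t$ for some node $t$ on $b$ of length $>3\cdot m$, and has an $m$-label. So $\tau$ lies in a piece from (iii). This proves the claim.

As $\nu<\mu$, there is $\dot r_b$ such that $(p_\kappa,e_b,\dot r_b)\le q_t$ for all $t$ on $b$. By Lemma \ref{cover}(b), this condition forces the statement
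\[
\psi_b:\qquad(\exists\beta>\alpha)\ \ \dot c(\tau(t),\beta)<\kappa_{m^*}\mbox{ for all upper nodes $t$ on }b .
\]
This statement is absolute between $V_1[G]$ and its extensions. If some $p'\le p_\kappa$ forced $\neg\psi_b$ in $\PP$, then padding $e_b$ to the height of $p'$ would give a condition in $\QQ*\dot\RR$ forcing both $\psi_b$ and $\neg\psi_b$. So $p_\kappa$ forces $\psi_b$ in $\PP$, for every branch $b\in V_1$. Finally, $\PP$ adds no new branches, by Lemma \ref{closure}(2).
$\eop_{\ref{fan}}$
\end{proof}

\begin{proof} (of Theorem \ref{unsat})
Work in $V_1[G]$, where (\ref{ER}) still holds. Let $(c,d)$ be a colouring and apply Lemma \ref{fan} to $c$. We may assume that all members of $I$ are above $m^*$, so $\kappa_{m^*}\le\chi_n$ for $n\in I$.

Call an upper node $t$ of round $n$ {\em low} if there is a branch $b$ through $t$ with $d(\alpha,\beta_b)<\chi_n$. We claim that for some $n\in I$ there is a block of round $n$ all of whose upper nodes are low. If not, we can build by recursion a branch $b$ whose upper node in round $n$ is not low, for every $n\in I$. Then $d(\alpha,\beta_b)\ge\chi_n$ for all $n\in I$. This is impossible, since these cardinals are cofinal in $\kappa$.

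Fix such $n$ and such a block, with root $s$. For each of its upper nodes $t=t_s(E,g)$ choose a branch $b$ witnessing that $t$ is low, and let
\[
z(E,g)=\bigl(c(\tau(t),\beta_b),\,d(\alpha,\beta_b)\bigr)\in\chi_n\times\chi_n .
\]
By (\ref{ER}) there are a set $H\subseteq\kappa_n$ of order type $\omega$ and pairs $z_g$, for $g\in\Gamma_n$, such that $z(E,g)=z_g$ for all $E\in[H]^{r(\Gamma_n)}$. Thus
\[
\tau(t_s(E,g))\in N_\alpha(z_g)\qquad\mbox{for all }E\in[H]^{r(\Gamma_n)}\mbox{ and }g\in\Gamma_n .
\]

We show that $g\mapsto z_g$ is a homomorphism of $\Gamma_n$ into the twin graph at $\alpha$. Let $g,h$ be adjacent, and let $E^-$ consist of the first $r(\Gamma_n)$ elements of $H$. By Lemma \ref{roles}(2) there is a $(g,h)$-cycle $E_0,E_1,E_2$ in $H\setminus E^-$. Put
\[
\rho_k=\tau(t_s(E_k,g)),\qquad\tau_k=\tau(t_s(E_k,h)).
\]
The minima of these triples are the ordinals attached to the vertex nodes, so they are arranged as Definition \ref{triangle} requires. The spans of $\rho_k$ and $\tau_k$ intersect, since the lower nodes of a cell precede its upper nodes. Spans with different $k$ are disjoint, since they come from different cells. So we have a triangle between $N_\alpha(z_g)$ and $N_\alpha(z_h)$. It is guarded by the triples with roles $g$ and $h$ from the cell of $E^-$, and from the cell of any $E^+\in[H]^{r(\Gamma_n)}$ whose maximum is above all the $E_k$.
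$\eop_{\ref{unsat}}$
\end{proof}

\begin{proof} (of Theorem \ref{main})
Use $\Col(\mu,{<}\theta)*\dot\PP$. Part (1) follows from Lemma \ref{closure} and the usual properties of the Levy collapse.

For (2) we use Observation \ref{translate}. Suppose that $I(\GG)\subseteq k<\nu$. A homomorphism of a connected graph into $\Omega_k$ has its range in a single $\Gamma_n$ with $n\ge k$. So no member of $\GG$ has a homomorphism into $\Omega_k$, and the colouring of Theorem \ref{sat} omits all of them. If $I(\GG)$ is unbounded, then by Theorem \ref{unsat} every colouring fails to omit some $\Gamma_n$ with $n\in I(\GG)$. Composing homomorphisms, it fails to omit some member of $\GG$.
$\eop_{\ref{main}}$
\end{proof}

\section{The failure of completeness}\label{sec:cons}
The following is a well known consequence of the theorem of Erd\H os \cite{Erdos} that there are finite graphs whose girth and chromatic number are both arbitrarily large.

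\begin{observation}\label{antichain}
There is a recursive sequence $\langle\Delta_k:k<\omega\rangle$ of finite connected graphs such that $\Delta_k\to\Delta_l$ only if $k=l$.
\end{observation}

\begin{proof}
Let $\Delta_0$ be the complete graph on three vertices. Let $\Delta_l$ be the first connected graph, in an effective enumeration, whose girth and chromatic number exceed the number of vertices of each earlier $\Delta_k$. For $k<l$ the chromatic numbers exclude $\Delta_l\to\Delta_k$. A homomorphic image of $\Delta_k$ in $\Delta_l$ would be a forest, whereas $\Delta_k$ is not bipartite.
$\eop_{\ref{antichain}}$
\end{proof}

Let $\vartheta_k$ be the sentence $\neg(\varphi_0\wedge\varphi_{\Delta_k})$. The map $k\mapsto\vartheta_k$ is recursive and does not depend on any cardinal.

\begin{corollary}\label{code}
Assume GCH, let $\cf(\kappa)<\mu<\theta<\kappa$ be as in Theorem \ref{main}, and let $\emptyset\neq A\subseteq\omega$. There is a forcing as in Theorem \ref{main}(1) after which
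\[
A=\{k<\omega:\ \vartheta_k\mbox{ is valid in }L(Q^{\kappa^+})\}.
\]
If $A$ is not recursively enumerable, then $L(Q^{\kappa^+})$ is not axiomatisable in the extension.
\end{corollary}

\begin{proof}
Let $\langle\Gamma_n:n<\cf(\kappa)\rangle$ list the graphs $\Delta_k$ with $k\in A$, each of them unboundedly often. Then $I(\{\Delta_k\})$ is unbounded if $k\in A$, and empty otherwise.
$\eop_{\ref{code}}$
\end{proof}

\begin{proof} (of Theorem \ref{headline})
We may assume $A\neq\emptyset$. Let $\theta$ be supercompact. Apply Corollary \ref{code} with $\mu=\aleph_2$ and $\kappa=\theta^{+\omega_1}$. In the extension $\theta=\aleph_3$ and $\kappa=\aleph_{\omega_1}$. For $L(Q_{\omega+1})$ take $\mu=\aleph_1$ and $\kappa=\theta^{+\omega}$.
$\eop_{\ref{headline}}$
\end{proof}

The forcing adds no reals. So, for example, the set of valid sentences of the compact logic $L(Q_{\omega_1+1})$ can be made undefinable in second order arithmetic without parameters.

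A model has {\em type} $(\kappa^+,\kappa)$ if its universe has size $\kappa^+$ and $P$ has size $\kappa$. Recall that $(\kappa^+,\kappa)\to(\pi^+,\pi)$ means that every countable first order theory with a model of the first type has a model of the second. In the constructible universe this holds for all infinite $\kappa$ and $\pi$.

\begin{corollary}\label{many}
Assume GCH and suppose that there are $\aleph_1$ supercompact cardinals. There is a forcing extension satisfying GCH in which, writing $\kappa^\gamma=\aleph_{\omega_1\cdot(\gamma+1)}$, the following holds for all distinct $\gamma,\gamma'<\omega_1$. Some sentence valid in $L(Q^{(\kappa^{\gamma'})^+})$ is not valid in $L(Q^{(\kappa^{\gamma})^+})$, and
\[
((\kappa^\gamma)^+,\kappa^\gamma)\not\to((\kappa^{\gamma'})^+,\kappa^{\gamma'}).
\]
All these logics are countably compact.
\end{corollary}

\begin{proof}
Let $\langle\theta_\gamma:\gamma<\omega_1\rangle$ be an increasing sequence of supercompact cardinals, and let $A_\gamma$, for $\gamma<\omega_1$, be subsets of $\omega$ none of which is included in another. Put $\kappa^\gamma=\theta_\gamma^{+\omega_1}$, let $\pi_\gamma$ be the supremum of $\omega$ and the $\kappa^{\gamma'}$ for $\gamma'<\gamma$, and let $\mu_\gamma=\pi_\gamma^{++}$. Iterate with full support, using at stage $\gamma$ the forcing of Corollary \ref{code} for $\mu_\gamma,\theta_\gamma,\kappa^\gamma$ and $A_\gamma$.

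The first $\gamma$ stages have a dense subset of size $\le\pi_\gamma^+<\theta_\gamma$, so they preserve the supercompactness of $\theta_\gamma$. The remaining stages form a $(\pi_\gamma^++1)$-strategically closed forcing. These two facts show by induction that GCH is preserved, except possibly at $\pi_\gamma$ for limit $\gamma\le\omega_1$. Such a $\pi_\gamma$ remains a strong limit cardinal of cofinality $\le\omega_1$, and no $\omega_1$-sequences are added, so GCH holds there as well. In the final model $\kappa^\gamma=\aleph_{\omega_1\cdot(\gamma+1)}$.

The stages after $\gamma$ add no subsets of $(\kappa^\gamma)^+$. So by Observation \ref{translate}, in the final model $\vartheta_k$ is valid in $L(Q^{(\kappa^\gamma)^+})$ iff $k\in A_\gamma$. For $k\in A_{\gamma'}\setminus A_\gamma$, the sentence $\vartheta_k$ gives the first assertion, and the first order part of $\varphi_0\wedge\varphi_{\Delta_k}$ gives the second. Compactness follows from $(\kappa^\gamma)^{\aleph_0}=\kappa^\gamma$, by \cite{Fuhrken}.
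$\eop_{\ref{many}}$
\end{proof}

\section{Concluding remarks}\label{fin}
We have shown that under GCH the restriction to regular $\kappa$ in Chang's completeness theorem for $L(Q^{\kappa^+})$ cannot be removed, even at the price of changing the axioms. For singular $\kappa$ there is one recursive sequence of sentences whose pattern of validity can be prescribed by forcing.

Theorem \ref{main} also shows where the cofinality enters into compactness. We have $I(\GG)=\bigcup_{\Gamma\in\GG}I(\{\Gamma\})$, which is a countable union. If $\cf(\kappa)>\omega$, this set is bounded whenever all its terms are, as the compactness theorem requires. If $\cf(\kappa)=\omega$ and $\Gamma_n=\Delta_n$, then $T(\{\Delta_k:k<\omega\})$ is finitely satisfiable and has no model. So, as a by-product, the pair $(\aleph_{\omega+1},\aleph_\omega)$ can fail countable compactness under GCH, a possibility of the kind raised in \cite{Sh824}.

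Two matters are left open. Our construction uses a supercompact cardinal above all the forcing done earlier, so it does not treat all singular cardinals at once.

\begin{question}
Is it consistent with GCH that $L(Q_{\alpha+1})$ is axiomatisable exactly when $\aleph_\alpha$ is regular?
\end{question}

Secondly, our results do not address a singular $\kappa$ which is a limit of supercompact cardinals in the final model. Shelah \cite[Question 1.16]{Sh702} asks whether under GCH the set of identities of such a pair $(\kappa^+,\kappa)$ is maximal. We do not know whether $L(Q^{\kappa^+})$ must be axiomatisable in that case.

\end{document}
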